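\documentclass{jltp}
\usepackage{amsmath}
\usepackage{bm}

\title{Thermal friction and algebraic decay of matter wave solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}
\runninghead{}{Thermal friction and algebraic decay of matter wave solitons}

\begin{document}

\maketitle

\begin{abstract}

We calculate the thermal friction on a dark soliton in an elongated
Bose-Einstein condensate, using collisionless Bogoliubov theory with all
transverse branches retained. The energy loss rate is shown to rise faster
than linearly with temperature. In the quasi-one-dimensional limit we obtain
its complete leading term at every soliton speed, with no adjustable
parameters. Transversely excited atoms contribute at the same order as the
phonons of earlier theories. They more than double the friction at high
temperature, and dominate it for shallow solitons. As a result the soliton
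depth decays as $t^{-2}$, a law which extends to the dimensional crossover
under stated conditions on the spectrum. In a trap whose thermal cloud stays in
equilibrium, the turning point approaches the condensate edge with the same
power.

PACS numbers: 03.75.Lm, 03.75.Kk, 05.45.Yv
\end{abstract}

\section{INTRODUCTION}

Dark solitons can be imprinted on atomic Bose-Einstein
condensates\cite{burger99}, and in sufficiently elongated traps they survive
long enough to oscillate along the axis\cite{becker08,weller08}. An important
limit on their lifetime is then set by the thermal cloud. The energy of a dark
soliton decreases with its speed, so friction makes it faster and shallower
until it merges with the background.

Jackson {\it et al.}\cite{jackson06} simulated this process by coupling the
Gross-Pitaevskii (GP) equation to a collisionless cloud of classical atoms.
They found that the decay quickens with temperature, and that the oscillation
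amplitude grows and then saturates near the edge of the condensate. Collisions
were added later\cite{jackson07}, and analytic trajectories are known for the
dissipative GP equation in terms of its damping
parameter\cite{cockburn10,wright11}. A microscopic approach, based on the
reflection of excitations from the soliton, was proposed by Fedichev
{\it et al.}\cite{fedichev99}. Muryshev {\it et al.}\cite{muryshev02} pointed
out that there is no reflection in strictly one dimension, and obtained the weak
reflection of phonons in a waveguide. The resulting friction is linear in $T$,
and Gangardt and Kamenev\cite{gangardt10} showed that it changes to a $T^4$ law
at low temperature. These two analytic theories retain only the lowest branch
of excitations. In the simulations, however, $k_BT$ is comparable to the
transverse level spacing $\hbar\omega_\perp$, so that many branches are
populated.

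In this paper we include all of them. We first show that the loss rate divided
by $T$ increases with $T$, whatever the strength of the confinement. For tight
confinement we then find the complete leading-order friction,
Eq.~(\ref{eq:main}), of which the known phonon term is the smaller part at high
temperature or high speed. The new term changes the law of decay, which we
derive for a harmonic trap and, for shallow solitons, beyond the
quasi-one-dimensional limit. Our treatment of a single transverse channel
follows Aycock {\it et al.}\cite{aycock17} and Hurst
{\it et al.}\cite{hurst17}, who calculated the friction on a slow soliton due to
added impurity atoms. The former also summed over transverse states, using one
common coupling strength. Here the scatterers belong to the gas itself, and
each channel has its own coupling, fixed by the geometry.

\section{THEORY}

We begin with a uniform waveguide, $V=m\omega_\perp^2r^2/2$, containing a
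condensate of line density $n$, chemical potential $\mu$ and axial sound speed
$c$. We define
\begin{equation}
 \xi=\frac{\hbar}{mc},\qquad \eta=\frac{mc^2}{\hbar\omega_\perp},\qquad
 \beta=\sqrt{1-v^2/c^2},
\end{equation}
where $v>0$ is the soliton velocity. Let $\Psi_s(r,x)$, with $x=z-vt$, be a
dynamically stable soliton of the three-dimensional GP equation with coupling
$g=4\pi\hbar^2a/m$. Its excitations obey the Bogoliubov equations
\begin{equation}
\begin{split}
 \hbar\omega u&=({\cal L}+i\hbar v\partial_x)u+g\Psi_s^2\tilde u,\\
 -\hbar\omega\tilde u&=({\cal L}-i\hbar v\partial_x)\tilde u+g\Psi_s^{*2}u,
\end{split}
\label{eq:BdG}
\end{equation}
with ${\cal L}=-\hbar^2\nabla^2/2m+V+2g|\Psi_s|^2-\mu$. As in the simulations of
Jackson {\it et al.}\cite{jackson06}, we keep only this mean field coupling and
omit collisions. We take the limit $n\xi\to\infty$ before any other, so that
the soliton is heavy, its velocity changes slowly, and its Brownian motion is
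negligible. All our results refer to this model.

Far from the soliton the excitations form branches $\epsilon_\alpha(k)$, with
$\hbar\omega=\epsilon_\alpha(k)-\hbar vk$. We suppose that $v$ is below the
Landau critical velocity. The finitely many channels $a=(\alpha,k)$ open at a
given $\omega>0$ then all have positive norm, and conservation of the Bogoliubov
current makes their scattering matrix $S(\omega)$ unitary. The incident
excitations come from a thermal cloud at rest, so that their flux in channel $a$
is $f(\epsilon_a)\,d\omega/2\pi$, where
$f(\epsilon)=[\exp(\epsilon/k_BT)-1]^{-1}$. A transition $a\to b$ takes an
energy $\epsilon_b-\epsilon_a=\hbar v(k_b-k_a)$ from the soliton. Its energy
$E_s$ therefore decreases at the rate
\begin{equation}
 W=-\frac{dE_s}{dt}=\int_0^\infty\frac{d\omega}{2\pi}\sum_{a,b}|S_{ba}|^2
 f(\epsilon_a)(\epsilon_b-\epsilon_a).
\label{eq:W}
\end{equation}
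We write $W=\kappa v^2$, so that the friction force is $-\kappa v$.

The matrix $S$ can be found explicitly for $\eta\ll1$. To lowest order the
condensate occupies the transverse oscillator ground state $\phi_0$, and
\begin{equation}
 |\Psi_s|^2=n\phi_0^2\,[1-\beta^2\,{\rm sech}^2(\beta x/\xi)],\qquad
 E_s=\tfrac43\hbar nc\beta^3,
\label{eq:sol}
\end{equation}
with $mc^2=gn\int\phi_0^4\,d^2r$. The branches are labelled by oscillator states
of radial quantum number $n_r$ and angular momentum $l$. These form shells
$N=2n_r+|l|$, whose members we number by $j=(N+l)/2=0,\ldots,N$.

Consider first a shell $N\ge1$. Its members have different $l$, so the soliton
does not mix them. The couplings to $\tilde u$ and to other shells are of order
$mc^2$ and are detuned by at least $\hbar\omega_\perp$, so virtual transitions
give relative corrections of order $\eta$. A real transition between shells, at
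an energy of order $\hbar\omega_\perp$, changes $k$ by an amount of order
$1/(\xi\sqrt\eta)$. Since the soliton profile is analytic, its probability is
exponentially small. We may thus put $\tilde u=0$ and
$u=\phi_{Nj}\,e^{imvx/\hbar}\chi(x)$ in (\ref{eq:BdG}), which gives
\begin{equation}
 \chi''+\left[q^2+\frac{2\lambda}{w^2}\,{\rm sech}^2\frac{x}{w}\right]\chi=0,
\label{eq:PT}
\end{equation}
where $w=\xi/\beta$ is the soliton width and
$\lambda=2\int\phi_0^2|\phi_{Nj}|^2d^2r/\int\phi_0^4\,d^2r$. The two waves
$e^{\pm iqx}$ have laboratory energies
\begin{equation}
 \epsilon_\pm=N\hbar\omega_\perp+(\lambda-1)mc^2+(mv\pm\hbar q)^2/2m.
\label{eq:epm}
\end{equation}
To evaluate $\lambda$, note that the generating function of the Laguerre
polynomials identifies $\int_0^\infty y^{|l|}e^{-2y}[L_{n_r}^{|l|}(y)]^2dy$ with
the coefficient of $(t_1t_2)^{n_r}$ in $|l|!\,(2-t_1-t_2)^{-|l|-1}$. This
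coefficient is $N!/[2^{N+1}(n_r!)^2]$, and multiplying by the normalization
$4\,n_r!/(n_r+|l|)!$ we find
\begin{equation}
 \lambda_{Nj}=2^{1-N}\binom{N}{j}.
\label{eq:lambda}
\end{equation}
Eq.~(\ref{eq:PT}) is the P\"oschl-Teller problem, whose reflection probability
is\cite{landau}
\begin{equation}
 R_\lambda(qw)=\frac{\sin^2\pi s}{\sinh^2\pi qw+\sin^2\pi s},\qquad
 s=\frac{\sqrt{1+8\lambda}-1}{2}.
\label{eq:RPT}
\end{equation}
The strengths (\ref{eq:lambda}) depend on neither $\eta$ nor $v$, so this
reflection persists however tight the confinement.

The phonon branch, $N=0$, is not reflected at lowest order. To first order in
$\eta$ it is governed by the equation\cite{muryshev02}
\begin{equation}
 i\partial_t\psi=-\tfrac12\partial_z^2\psi+
 \left[(|\psi|^2-1)-\gamma(|\psi|^2-1)^2\right]\psi,\qquad
 \gamma=\tfrac32\eta\ln\tfrac43,
\label{eq:CQ}
\end{equation}
where $|\psi|\to1$ far from the soliton. Here and in the other phonon formulas
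we use units $\hbar=m=c=1$, so that $\epsilon(k)=|k|\sqrt{1+k^2/4}$. A phonon of
wavenumber $k>0$ and energy $\epsilon$ is reflected into one of wavenumber
$-k'<0$ and energy $\epsilon'$, with $\omega=\epsilon-vk=\epsilon'+vk'$. Let
$K=k+k'$, and let $\nu=d\omega/dk$ and $\nu'=d\omega/dk'$ be the group speeds in
the soliton frame. In the Appendix we show that, to order $\gamma^2$,
\begin{equation}
 R_{\rm ph}=\left(\frac{4\pi\gamma}{9}\right)^2
 \frac{\omega^2Z}{\nu\nu'\sinh^2(\pi K/2\beta)},\qquad
 Z=\frac{\omega^2K^2}{\epsilon\epsilon'}.
\label{eq:Rph}
\end{equation}
Muryshev {\it et al.}\cite{muryshev02} stated this formula with $4kk'$ in place
of $Z$. The two expressions coincide for $v=0$ and for long waves.

\section{RESULTS}

The temperature dependence can be constrained without knowing $S$, and hence for
any $\eta$. Let $\Phi(\epsilon)$ be strictly concave, so that
$\Phi'(\epsilon_a)(\epsilon_b-\epsilon_a)\ge\Phi(\epsilon_b)-\Phi(\epsilon_a)$,
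with equality only if $\epsilon_a=\epsilon_b$. When this is multiplied by
$|S_{ba}|^2$ and summed, the right-hand side vanishes, because every row and
column of $|S_{ba}|^2$ sums to one. The integral (\ref{eq:W}) is therefore
positive whenever $f$ is replaced by a strictly decreasing function, unless the
soliton is completely transparent. This is the argument familiar from the
passivity of thermal states\cite{lenard78}. We apply it to $f$ and to
\begin{equation}
 \frac{\partial}{\partial T}\frac{f}{T}=-\frac{\varphi'(\epsilon/k_BT)}{T^2},
 \qquad \varphi(y)=\frac{y}{e^y-1}.
\end{equation}
The latter decreases with $\epsilon$, since $\varphi(2y)=y\coth y-y$ has second
derivative $2(y\coth y-1)/\sinh^2y>0$. At fixed $n$ and $v$ it follows that
\begin{equation}
 W>0,\qquad \frac{\partial}{\partial T}\frac{W}{T}>0.
\label{eq:mono}
\end{equation}
Thus doubling the temperature always more than doubles the loss rate, which
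sharpens the trend seen in the simulations\cite{jackson06}.

We now evaluate $W$ for $\eta\to0$, at fixed $v/c$ and
$k_BT/\hbar\omega_\perp$. In a transverse channel $d\omega=\hbar q\,dq/m$ and
$\epsilon_+-\epsilon_-=2\hbar qv$, so that these channels contribute
\begin{equation}
 W_\perp=\sum_{N\ge1}\sum_{j=0}^N\int_0^\infty\frac{dq}{2\pi}\,
 \frac{\hbar q}{m}\,R_{\lambda_{Nj}}(qw)\,2\hbar qv\,
 [f(\epsilon_-)-f(\epsilon_+)].
\label{eq:Wperp}
\end{equation}
The factor $R_\lambda$ restricts $q$ to be of order $1/w$. By (\ref{eq:epm}) the
bracket then equals $2\hbar qv\,|f'(N\hbar\omega_\perp)|$ with a relative error
$O(\eta)$, even when $v$ is not small. Hence
\begin{equation}
 W_\perp=\frac{2\hbar^3v^2}{\pi mw^4}\sum_{N\ge1}J_N\,
 |f'(N\hbar\omega_\perp)|,\qquad J_N=\sum_{j=0}^NJ(\lambda_{Nj}),
\label{eq:Wperp2}
\end{equation}
where
\begin{equation}
 J(\lambda)=\int_0^\infty y^3R_\lambda(y)\,dy
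 =\frac{3\tan\pi s}{4\pi^4}\sum_{p=1}^\infty\frac{\sin2\pi ps}{p^4}.
\label{eq:J}
\end{equation}
The series, valid for real $s$, follows from the expansion
$R_\lambda=2\tan\pi s\sum_pe^{-2\pi py}\sin2\pi ps$.

The phonons contribute
\begin{equation}
 W_{\rm ph}=\int_0^\infty\frac{d\omega}{2\pi}\,R_{\rm ph}\,Kv\,
 [f(\epsilon')-f(\epsilon)].
\label{eq:Wph}
\end{equation}
As $T\to0$ this gives the known $T^4$ law\cite{gangardt10}. In the present limit
$k_BT\gg mc^2$, and the bracket is $k_BTKv/\epsilon\epsilon'$. Using
$d\omega/\nu\nu'=dK/(\nu+\nu')$ we obtain
$W_{\rm ph}=(64/1215)\gamma^2k_BTv^2H$, with
\begin{equation}
 H(\beta)=\frac{15\pi}{8}\int_0^\infty
 \frac{Z^2\,dK}{(\nu+\nu')\sinh^2(\pi K/2\beta)}.
\label{eq:H}
\end{equation}
Adding the two contributions and restoring units, we arrive at our main result,
\begin{equation}
 \kappa=\frac{mk_BT}{\hbar}\,\eta^2\left[A(T)\,\beta^4+B\,H(\beta)\right]
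 [1+O(\eta)],
\label{eq:main}
\end{equation}
where $B=(16/135)\ln^2(4/3)\simeq0.00981$ and
\begin{equation}
 A(T)=\frac2\pi\sum_{N=2}^\infty\frac{J_N}{N^2}
 \left(\frac{x_N}{\sinh x_N}\right)^2,\qquad
 x_N=\frac{N\hbar\omega_\perp}{2k_BT}.
\label{eq:A}
\end{equation}
Both terms are of order $\eta^2$, for different reasons. Phonons are reflected
with a probability of order $\eta^2$, and have $|f'|\sim k_BT/(mc^2)^2$.
Transversely excited atoms are reflected with a probability of order one, but
their $|f'|$ is smaller by a factor of order $\eta^2$. Reducing $\eta$ at fixed
$k_BT/\hbar\omega_\perp$ therefore does not make a single-branch theory more
accurate.

The sum (\ref{eq:A}) begins at $N=2$ because channels with $\lambda=1$ are
reflectionless. By (\ref{eq:lambda}) there are exactly three of these, namely
the two dipole branches ($N=1$) and the breathing branch ($N=2$, $l=0$).
Eq.~(\ref{eq:epm}) shows that $\lambda=1$ is also the condition for the energy
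at $k=0$ to be unshifted by interactions, as is required for these modes by the
Kohn theorem and by two-dimensional scaling symmetry\cite{pitaevskii97}. The
first atoms to cause friction are those in the quadrupole states, and $A$ has
activation energy $2\hbar\omega_\perp$.

The sum converges uniformly in $T$. Indeed
$R_\lambda\le\pi s/(2\sinh\pi y)$ and $s\le2\lambda$ give $J\le\pi\lambda/8$,
and since $\sum_j\lambda_{Nj}=2$ we have $J_N\le\pi/4$. From (\ref{eq:J}), the
values for $N=2,\ldots,6$ are
\begin{equation}
 J_N\simeq0.0246,\quad0.0328,\quad0.0407,\quad0.0482,\quad0.0544.
\end{equation}
All terms are positive, and these five alone give $A>0.0100>B$ for
$k_BT\gg\hbar\omega_\perp$, and $A>0.0059$ for $k_BT=1.25\,\hbar\omega_\perp$.

To compare with the phonon term we use $\nu+\nu'\ge2$, together with the bounds
$Z\le K^2$ and $Z\le K^2(\beta^2+K^2/4)$ derived in the Appendix. The integral
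$\pi\int_0^\infty y^p\,dy/\sinh^2\pi y$ equals $1/30$, $1/42$ and $1/30$ for
$p=4$, $6$ and $8$, so that
\begin{equation}
 H(\beta)\le\min\left(\beta^5,\tfrac{24}{7}\beta^9\right).
\label{eq:Hbound}
\end{equation}
The second bound is asymptotically exact as $\beta\to0$. The two parts of the
friction are thus in the ratio
\begin{equation}
 \frac{W_\perp}{W_{\rm ph}}\ge\frac{A(T)}{B}
 \max\left(\frac1\beta,\frac{7}{24\beta^5}\right).
\label{eq:ratio}
\end{equation}
For $k_BT\gg\hbar\omega_\perp$ the transverse branches supply more than half of
the friction at every speed. At $k_BT=1.25\,\hbar\omega_\perp$ they exceed the
phonons by a factor of more than three when the contrast $\beta^2$ is $30\%$,
and more than fifty when it is $10\%$.

The full quantum reflection probability is needed here. A classical atom is
never reflected by the well in (\ref{eq:PT}), so $W_\perp$ is absent when the
cloud is represented by classical particles. Second order perturbation theory in
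the coupling, on which reservoir theories\cite{krause26} are based, would
replace $J$ by its small-$\lambda$ form $6\zeta(3)\lambda^2/\pi^2$. This is
about fifteen times too large for the quadrupole channels, and misses the
transparency of the dipole channels.

We turn next to a weak axial trap of frequency $\omega_z$. Here
$c^2(z)=c_0^2(1-z^2/L^2)$, where $L=\sqrt2\,c_0/\omega_z$ and the subscript $0$
denotes values at the center. We assume that the excitations reaching the
soliton remain in equilibrium at temperature $T$. This is automatic in an
infinite waveguide, but in a trap it requires the cloud to rethermalize between
passages. In the local density approximation the soliton energy
is\cite{konotop04}
\begin{equation}
 E_s=\tfrac43\hbar n_0c_0b^3,\qquad
 b^2=\frac{c^2\beta^2}{c_0^2}=1-\frac{z^2}{L^2}-\frac{v^2}{c_0^2},
\end{equation}
so that $n_0b^2$ is the depth of the density dip. Without friction $b$ is
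constant, and the soliton oscillates at frequency\cite{busch00}
$\omega_z/\sqrt2$ with amplitude $z_{\rm max}=L\sqrt{1-b^2}$. Since
$\eta^2\beta^4=\eta_0^2b^4$, the transverse part of $\kappa$ is constant along
this orbit, and (\ref{eq:main}) gives
\begin{equation}
 \frac{db}{dt}=-\Gamma b^2\,\frac{v^2}{c_0^2}
 \left[1+\frac{B}{A}\frac{H}{\beta^4}\right],\qquad
 \Gamma=\frac{A(T)\,\eta_0^2\,k_BT}{4\hbar n_0\xi_0}.
\label{eq:bdot}
\end{equation}
For weak damping, $(1+B/A)\Gamma\ll\omega_z$, we average over the phase $\theta$
of the oscillation, with $v^2=c_0^2(1-b^2)\sin^2\theta$. The result is
\begin{equation}
 \frac{dF}{dt}=\frac\Gamma2\left[1+\frac BA\,h(b)\right],\qquad
 F(b)=\frac1b-{\rm artanh}\,b,
\label{eq:F}
\end{equation}
where $h=2\langle H\beta^{-4}\sin^2\theta\rangle$. By (\ref{eq:Hbound}),
$0\le h\le1$. The time taken to decay from $b_i$ to $b$ therefore satisfies
\begin{equation}
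 \frac{A}{A+B}\le\frac{\Gamma t}{2[F(b)-F(b_i)]}\le1.
\label{eq:life}
\end{equation}
A slow soliton has $F\simeq1+\ln(z_{\rm max}/2L)$, so that its amplitude at
first grows exponentially. For small $b$ we use $H\beta^{-4}\le24\beta^5/7$ and
$\beta^2=b^2/[b^2+(1-b^2)\sin^2\theta]$. The average is then dominated by phases
within about $b$ of the turning points, and $h$ is of order $b^3$. At late times
this leaves
\begin{equation}
 b^2\simeq\frac{4}{(\Gamma t)^2},\qquad
 1-\frac{z_{\rm max}}{L}\simeq\frac{2}{(\Gamma t)^2}.
\label{eq:late}
\end{equation}
The amplitude thus saturates algebraically, after a delay that grows
logarithmically as the initial speed is reduced. Both the saturation and its
later onset for slower solitons were noted in the simulations\cite{jackson06}.
Phonons alone would give $db/dt\propto-b^5$, and so a depth falling only as
$t^{-1/2}$. Neither mechanism gives the exponential tail that would follow from
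extrapolating the numerical fit of Muryshev {\it et al.}\cite{muryshev02} to
zero contrast. In a finite sample (\ref{eq:late}) applies while $E_s\gg k_BT$
and the soliton is narrower than its distance from the edge,
$b^3\gg\xi_0/L$.

Finally, we show that the $t^{-2}$ law does not require $\eta\ll1$. Returning to
the uniform waveguide, we fix $\eta$ and $T$ and expand in the inverse width
$1/w$. A long wave of relative density $\delta$ moving to the right has flow
velocity $c\delta$ and local speed $c(1+G\delta)$, where
$G=1+d\ln c/d\ln n$. Writing the phonon energy as
$\hbar ck(1+\sigma k^2+\cdots)$, one has the Korteweg-de Vries equation
$\partial_t\delta+c(1+G\delta)\partial_z\delta-c\sigma\partial_z^3\delta=0$.
Its soliton has $c-v=4c\sigma/w^2$ and
\begin{equation}
 \delta=-\frac{\ell^2}{w^2}\,{\rm sech}^2\frac xw,\qquad
 E_s=nmc^2\!\int\delta^2dx=\frac{4nmc^2\ell^4}{3w^3},
\label{eq:KdV}
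\end{equation}
where $\ell^2=12\sigma/G$. Let $i$ label the resonances, that is, the points
$k_i>0$ on any branch at which the group velocity equals $c$. Denote their
energies by $\epsilon_i$ and their effective masses by
$m_i=\hbar^2/\partial_k^2\epsilon_\alpha$. We assume that $\sigma$ and $G$ are
positive, that the Landau velocity equals $c$, that the $m_i$ are finite, and
that branches of equal $l$ do not cross. These conditions concern only the
condensate without a soliton.

Transitions that change $k$ by much more than $1/w$ are exponentially
suppressed. Apart from the reflection of long phonons, this leaves only
$k_i+q\to k_i-q$ near a resonance. In the slowly varying background the energy
of an excitation in the soliton frame is
\begin{equation}
 \epsilon_\alpha(k;n+n\delta)+\hbar k(c\delta-v)
 ={\rm const}+\frac{\hbar^2q^2}{2m_i}
 +\left(n\frac{\partial\epsilon_\alpha}{\partial n}+\hbar ck_i\right)\delta
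 +O(w^{-3}),
\end{equation}
where the derivative is taken at fixed $k=k_i$. The two terms shown are both of
order $w^{-2}$, while terms containing gradients of $\delta$ belong to the
remainder. Replacing $q$ by $-i\partial_x$ we recover (\ref{eq:PT}), now with
\begin{equation}
 \lambda_i=\frac{m_i\ell^2}{\hbar^2}
 \left(n\frac{\partial\epsilon_\alpha}{\partial n}+\hbar ck_i\right).
\label{eq:lami}
\end{equation}
This is again independent of $w$. The steps leading to (\ref{eq:Wperp2}) show
that each resonance removes energy at the rate
$2\hbar^3c^2J(\lambda_i)|f'(\epsilon_i)|/(\pi|m_i|w^4)$, with $J$ defined by the
integral in (\ref{eq:J}).

Long phonons are of higher order. For $k\sim w^{-1}$ one has $\nu\sim w^{-2}$,
$\nu'\simeq2c$, and $\omega$ and $k'$ of order $w^{-3}$. The cubic terms of the
hydrodynamic energy couple the two phonons with a matrix element at most of
order $\sqrt{kk'}\int|\delta|\,dx\sim w^{-3}$. Squaring and dividing by
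$\nu\nu'$ gives $R_{\rm ph}=O(w^{-4})$. Since $f(\epsilon')=O(w^3)$,
Eq.~(\ref{eq:Wph}) then yields $W_{\rm ph}=O(w^{-5})$. Equating the resonant
loss to $-dE_s/dt$ from (\ref{eq:KdV}), we find for $w\to\infty$
\begin{equation}
 \frac{dw}{dt}=\frac{\hbar^3}{2\pi nm\ell^4}\sum_i
 \frac{J(\lambda_i)\,|f'(\epsilon_i)|}{|m_i|}.
\label{eq:wdot}
\end{equation}
Unless every resonance is reflectionless, a shallow soliton therefore broadens
at a constant rate, and its depth $\ell^2/w^2$ falls as $t^{-2}$. As a check,
for $\eta\to0$ one has $\ell=\xi$, $m_i=m$ and $\hbar k_i=mc$. Then
(\ref{eq:lami}) reduces to (\ref{eq:lambda}), and (\ref{eq:wdot}) becomes
$dw/dt=\Gamma\xi$, in agreement with (\ref{eq:main}). Ott and Sudan\cite{ott69}
found the same exponent for ion-acoustic solitons subject to linear Landau
damping. In our case linear response does not give the coefficient, because the
$\lambda_i$ remain finite however shallow the soliton becomes.

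\section{CONCLUSIONS}

We have calculated the friction on a dark soliton due to all branches of thermal
excitations in a waveguide. Within collisionless Bogoliubov theory the loss rate
rises faster than linearly with temperature. For tight confinement it is given
at every speed by (\ref{eq:main}), in which transversely excited atoms enter at
the same order as phonons. These atoms control the late stages of the decay,
where the depth falls as $t^{-2}$ and the amplitude in a trap saturates
according to (\ref{eq:late}).

The inequality (\ref{eq:mono}) is exact within the model, whereas
(\ref{eq:main}) and (\ref{eq:wdot}) are the leading terms of expansions in
$\eta$ and $1/w$. The simulations of Jackson {\it et al.}\cite{jackson06} have
$\eta$ of order one and a classical cloud that does not rethermalize, so our
comparison with them is only qualitative. Evaluating (\ref{eq:wdot}) at such
densities, and checking its conditions, requires only the spectrum of a uniform
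cylindrical condensate. A comparison with experiment should also allow for
collisions, which can increase the damping substantially\cite{jackson07}.

\section*{APPENDIX}

Here we derive (\ref{eq:Rph}) and the bounds on $Z$. Symbols introduced below
are local to this Appendix. With $\rho=1-|\psi|^2$, the energy functional of
(\ref{eq:CQ}) in the soliton frame is ${\cal H}_0+{\cal H}_1$, where
${\cal H}_0$ belongs to the cubic equation and
${\cal H}_1=(\gamma/3)\int\rho^3dx$. Primes on these functionals denote
derivatives at the $\gamma=0$ soliton $\psi_0$. The perturbation changes the
soliton by $\psi_\gamma$, with ${\cal H}_0''\psi_\gamma=-{\cal H}_1'$. The first
order matrix element between unperturbed scattering states $\psi_1$ and
$\psi_2$, of frequencies $\pm\omega$, is then
\begin{equation}
 M={\cal H}_1''(\psi_1,\psi_2)+{\cal H}_0'''(\psi_\gamma,\psi_1,\psi_2).
\end{equation}
Suppose that $\psi_0+e_1\psi_1+e_2\psi_2+e_1e_2\psi_{12}+\cdots$ solves the
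cubic equation, with $\psi_{12}$ static, so that
${\cal H}_0''\psi_{12}=-{\cal H}_0'''(\psi_1,\psi_2)$. The symmetry of
${\cal H}_0''$ turns the second term of $M$ into ${\cal H}_1'\psi_{12}$. For the
solution used below the boundary terms oscillate as $e^{iKx}$, and vanish with
the usual convergence factor. Thus $M$ is the coefficient of $e_1e_2$ in
${\cal H}_1$,
\begin{equation}
 M=\gamma\int(\rho_0^2\rho_{12}+2\rho_0\rho_1\rho_2)\,dx.
\label{eq:M}
\end{equation}

The multisoliton solutions of the cubic equation\cite{zakharov73} have
$\rho=\partial_z^2\ln\tau$, with
\begin{equation}
 \tau=\sum_{I}\prod_{j\in I}e_j\,e^{p_j(z-v_jt)}
 \prod_{\substack{i,j\in I\\ i<j}}C_{ij},\qquad
 C_{ij}=\frac{1-v_iv_j-p_ip_j/4}{1-v_iv_j+p_ip_j/4}.
\end{equation}
Here $I$ runs over subsets of the solitons and $v_j^2+p_j^2/4=1$. By analyticity
these remain solutions for complex parameters, with $\psi$ and $\psi^*$ treated
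as independent. We take three solitons, with $(p_j,v_j)$ equal to $(2\beta,v)$,
$(ik,\epsilon/k)$ and $(ik',-\epsilon'/k')$ for $j=0,1,2$, and set $e_0=1$.
Define
\begin{gather}
 \Theta=\beta\tanh\beta x,\qquad a_j=1-vv_j,\qquad L_j=a_j-p_j\Theta/2,
 \nonumber\\
 p=p_1+p_2=iK,\qquad r=p_1p_2=-kk',\\
 P=a_1a_2+\beta^2r/4,\qquad Y=a_1+a_2-\beta^2.\nonumber
\end{gather}
Equality of the two phonon frequencies means that $p_1a_1+p_2a_2=p\beta^2$, and
hence $L_1L_2=P-pY\Theta/2-r\rho_0/4$, where $\rho_0=\beta^2-\Theta^2$. We
expand $\ln\tau$, absorb constant factors into $e_1$ and $e_2$, and drop the
factors $e^{\mp i\omega t}$. This gives, for $j=1,2$,
\begin{equation}
\begin{split}
 \rho_j&=\partial_x^2(e^{p_jx}L_j)
 =p_je^{p_jx}[p_jL_j+\rho_0(\Theta-p_j)],\\
 \rho_{12}&=\partial_x^2\left\{e^{px}
 \left[(C_{12}-1)(P-pY\Theta/2)+r\rho_0/4\right]\right\}.
\end{split}
\label{eq:rho}
\end{equation}

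Let $I_j=\int\rho_0^je^{px}dx$, so that $I_1=\pi K/\sinh(\pi K/2\beta)$. Since
$\partial_x\rho_0=-2\Theta\rho_0$, integration by parts gives
\begin{equation}
 \int\Theta\rho_0^je^{px}dx=\frac{pI_j}{2j},\qquad
 I_{j+1}=\frac{4j^2\beta^2-p^2}{2j(2j+1)}\,I_j.
\end{equation}
With $P_1=P-p^2Y/4$ and $P_2=P-(8\beta^2+p^2)Y/12$, the two integrals in
(\ref{eq:M}) are
\begin{equation}
\begin{split}
 \int\rho_0^2\rho_{12}\,dx={}&(C_{12}-1)p^2P_2I_2+r(4\beta^2I_3-5I_4),\\
 \int\rho_0\rho_1\rho_2\,dx={}&r^2P_1I_1
 +r\left(\tfrac18p^2r-\tfrac14r^2-\tfrac14p^2\beta^2-rY\right)I_2\\
 &+r\left(\beta^2+\tfrac13p^2\right)I_3-rI_4.
\end{split}
\end{equation}
Eliminating $I_4$ and $I_3$, we have $M/\gamma=2r^2P_1I_1+rDI_2$, where
\begin{equation}
 D=\frac{(C_{12}-1)p^2}{r}P_2+\frac{p^2(4\beta^2-p^2)}{24}
 +r\left(\frac{p^2}{4}-\frac r2-2Y\right).
\end{equation}

To simplify this, put $k=2\sinh\vartheta$ and $k'=2\sinh\vartheta'$, and define
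$d$ and $y$ by $d=\sinh^2[(\vartheta+\vartheta')/2]$ and
$yd=\sinh^2[(\vartheta-\vartheta')/2]$. The condition $\epsilon-\epsilon'=Kv$
becomes $v=(1+2d)\sqrt y$, and the addition formulas give
\begin{gather}
 r=-4d(1-y),\qquad K^2=16d(1+yd),\nonumber\\
 v_1v_2=-(1+d+yd),\qquad v_1+v_2=2d\sqrt y,\label{eq:param}\\
 \omega^2=r(v_1-v)(v_2-v)=-r(1-y)(1+d).\nonumber
\end{gather}
Substitution then yields
\begin{gather}
 (C_{12}-1)p^2=4rd,\qquad 4\beta^2-p^2=-r(1+4d)/d,\qquad Y=1+y(1+2d),
 \nonumber\\
 P=1-d-y(1+5d+8d^2)-2y^2d(1+2d)^2,\nonumber\\
 P_1=(1-y)[1+3d+2yd(1+2d)],\\
 P_2=\tfrac13(1-y)(1+d)[1-2y(1+2d)],\nonumber\\
 D=\tfrac43d(1-y)[5-d+y(4+10d)].\nonumber
\end{gather}
Therefore
\begin{equation}
 \frac{M}{\gamma}=r^2I_1\left[2P_1-\frac{1+4d}{6d}D\right]
 =\frac89r^2(1-y)^2(1+d)^2I_1=\frac89\,\omega^4I_1.
\end{equation}

Far from the soliton $|L_j|=|v_j-v|$, so the density waves (\ref{eq:rho}) have
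amplitudes $k\omega$ and $k'\omega$. One Bogoliubov quantum per unit length has
relative density amplitude $k/\sqrt{2n\epsilon}$, and the factors of $n$ cancel
against the overall factor $n$ in the energy. The normalized matrix element is
thus $M/(2\omega^2\sqrt{\epsilon\epsilon'})$. Its square divided by $\nu\nu'$ is
the reflection probability (\ref{eq:Rph}).

Lastly, (\ref{eq:param}) gives
\begin{equation}
 \frac{Z}{K^2}=\frac{(1-y)(1+d)}{1+d+yd}\le1-y
 =\frac{\beta^2+4d(1+d)}{(1+2d)^2}.
\end{equation}
The right-hand side is at most $1$, and also at most
$\beta^2+4d\le\beta^2+K^2/4$. When $\beta\to0$ at fixed $K/\beta$, the ratio of
$Z$ to $K^2(\beta^2+K^2/4)$ tends to one and $\nu+\nu'\to2$. Dominated
convergence in (\ref{eq:H}) then shows that $H/\beta^9\to24/7$.

\end{document}
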